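# A Tree Approach to Measuring Spaces of Compact Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact sets can be encoded by trees, and $m$ well separated points give rise to exponentially many well separated compact sets. We apply these two facts at all scales at once to determine Hausdorff measures of the hyperspace $\mathrm K(X)$. We prove the hyperspace theorem for Hausdorff dimension asked for by Lutz, Lutz and Mayordomo, for every separable metric space $X$. We show that a series test decides exactly which Hausdorff measures vanish on the hyperspace of the interval, or of any Ahlfors regular space. This completes a classification begun by Boardman and Goodey. For arbitrary subsets of Euclidean space we obtain an exact formula for the dimension of the hyperspace.

## 1 Introduction

The size of the hyperspace $\mathrm K(X)$ of nonempty compact subsets of a metric space $X$ has been studied since the 1970s. As this space is usually infinite-dimensional, it is measured with gauges such as $2^{-r^{-s}}$ in place of $r^s$. Boardman [4] found that the critical exponent for $X=[0,1]$ is $s=1$. Goodey [5] set out to classify all gauges for which $\mathrm K([0,1])$ has measure zero and obtained a partial characterization. To our knowledge no complete one has been given. It is known that no gauge yields a positive $\sigma$-finite measure on the usual Euclidean hyperspaces (see Bandt and Baraki [1]). McClure [10, 11] treated entropy dimensions of hyperspaces and found the critical exponent for self-similar sets. Kloeckner [7, 8] obtained analogous estimates for Wasserstein spaces.

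The most general results we know of are due to Lutz, Lutz and Mayordomo [9]. They associate with each family $\varphi$ of gauges an exponential family $\widetilde\varphi$. For well-behaved $\varphi$ they show that the $\widetilde\varphi$-Minkowski dimensions of $\mathrm K(X)$ equal the $\varphi$-Minkowski dimensions of $X$, and that packing dimension satisfies $\dim_{\mathrm P}^{\widetilde\varphi}\mathrm K(X)\ge\dim_{\mathrm P}^{\varphi}X$ for analytic $X$. They leave open whether there is such a theorem for Hausdorff dimension.

In work on exact computation, Berger and Spreen [2] showed that compact sets in general cannot be represented by streams over a fixed finite set of contracting digits. Their reason is that an $\varepsilon$-chain of $m$ points in $X$ produces an $\varepsilon$-chain of $2^m-1$ points in $\mathrm K(X)$. They therefore represent a compact set by a subtree of the tree of digit words. Here we use their chains and trees to solve both of the problems above. The difficulty is that Hausdorff measure requires the choices made at different scales to be compatible. Having long chains at every scale turns out not to be enough.

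Sections 2 to 4 concern lower bounds. After fixing notation in Section 2, we build compact sets in Section 3 by erasing a few points from a chain at each scale. In Section 4 we deduce
$$\dim_{\mathrm H}^{\widetilde\varphi}\mathrm K(X)\ \ge\ \dim_{\mathrm H}^{\varphi}X$$
for every separable $X$, analytic or not.

Sections 5 to 7 supply matching upper bounds. In Section 5 we describe a compact set by the places where its tree is pruned. In Section 6 we prove that $\mathrm K([0,1])$ has $h$-measure zero if, and only if,
$$\sum_n\frac{\eta_n}{\log(2+1/\eta_n)}=\infty,\qquad\text{where }\eta_n=2^{-n}\log\frac1{h(2^{-n})}\text{ for large }n.$$
No regularity of the gauge $h$ is needed, and a corresponding test holds for all Ahlfors regular spaces. In Section 7 we compute the critical exponent of $\mathrm K(X)$ for every $X\subseteq\mathbb R^d$. A subset of the Cantor set shows that it can vanish when $X$ has positive lower box dimension.

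## 2 Gauges and Hausdorff measures

Throughout, $(X,\rho)$ is a nonempty metric space, $\mathrm B(x,r)$ is an open ball, and logarithms have base $2$. The space $\mathrm K(X)$ carries the Hausdorff metric
$$\rho_{\mathrm H}(A,B):=\max\Bigl\{\sup_{a\in A}\rho(a,B),\ \sup_{b\in B}\rho(b,A)\Bigr\}.$$
As in [2], an *$\varepsilon$-chain* is a set whose distinct points have distance at least $\varepsilon$. A *scale* is a nonincreasing sequence of positive reals tending to $0$.

**Definition 2.1.** A *gauge* is a nondecreasing function $h\colon[0,\infty)\to[0,\infty)$ that is continuous at $0$ and vanishes exactly at $0$. For $r>0$ we put
$$L_h(r):=\max\{1,\log(1/h(r))\}.$$
For a subset $Y$ of a metric space and $0<\delta\le\infty$, let $\mathcal H^h_\delta(Y)$ be the infimum of $\sum_i h(\operatorname{diam}V_i)$ over all countable covers of $Y$ by sets $V_i$ of diameter less than $\delta$. The *Hausdorff measure* of $Y$ is $\mathcal H^h(Y):=\sup_{\delta>0}\mathcal H^h_\delta(Y)$.

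We use three elementary facts (see Rogers [12]). The function $\mathcal H^h$ is an outer measure. It has the same null sets as $\mathcal H^h_\infty$. Finally, if $Y$ is *$\sigma$-finite for $h$*, that is, a countable union of sets of finite $\mathcal H^h$-measure, then $\mathcal H^{h^2}(Y)=0$, where $h^2(r):=h(r)^2$.

Our lower bounds come from the following form of the mass distribution principle. It concerns streams whose digit sets may vary with the position.

**Lemma 2.2.** *Let $(D_n)_{n\ge a}$ be nonempty finite sets, $(\delta_n)_{n\ge a}$ a scale and $h$ a gauge. Suppose that sets $A_\omega\in\mathrm K(X)$ are given for $\omega\in\prod_{n\ge a}D_n$, and that*

1. *$\rho_{\mathrm H}(A_\omega,A_{\omega'})\ge\delta_n$ whenever $\omega$ and $\omega'$ first differ at position $n$;*
2. *$h(\delta_{n+1})\,|D_a|\cdots|D_n|\ge1$ for all large $n$.*

*Then $\mathcal H^h(\mathrm K(X))\ge1$.*

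*Proof.* Give the streams the product of the uniform distributions, and let (2) hold for $n\ge N$. Let $V\subseteq\mathrm K(X)$ have diameter $r<\delta_N$.

If $r>0$, let $n\ge N$ be the last index with $\delta_n>r$. By (1), all $\omega$ with $A_\omega\in V$ agree up to position $n$. By (2), they lie in a cylinder of probability at most $h(\delta_{n+1})\le h(r)$. If $r=0$, they lie in such a cylinder for every $n\ge N$ and hence form a null set.

Therefore every countable cover of $\mathrm K(X)$ by sets $V_i$ of diameter less than $\delta_N$ has $\sum_i h(\operatorname{diam}V_i)\ge1$. ∎

One summability condition will govern both the lower and the upper bounds.

**Definition 2.3.** Put
$$\Psi(\eta):=\frac{\eta}{\log(2+1/\eta)}\quad(\eta>0),\qquad \psi(p):=p\log(e/p)\quad(0<p\le1),$$
and $\Psi(0):=\psi(0):=0$. A sequence $(\eta_n)$ of nonnegative reals is *light* if $\sum_n\Psi(\eta_n)<\infty$.

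**Lemma 2.4.**

1. *$\Psi(\eta)\le\eta$, and $\lambda\Psi(\eta)\le\Psi(\lambda\eta)\le\lambda^2\Psi(\eta)$ for $\lambda\ge1$.*
2. *Summable sequences are light, and light sequences tend to $0$. If $(\eta_n)$ and $(\eta'_n)$ are light and $0\le\zeta_n=O(\eta_n+\eta'_n)$, then $(\zeta_n)$ is light.*
3. *If $s>0$ and $(p_j)_{j\ge0}$ is a summable sequence in $[0,1]$, then the numbers $\sum_{j\le n}2^{(j-n)s}\psi(p_j)$ form a light sequence.*

*Proof.* (1) The first two inequalities are immediate. The third follows by taking logarithms in
$$\Bigl(2+\frac1{\lambda\eta}\Bigr)^{\lambda}\ge2\Bigl(1+\frac1{2\lambda\eta}\Bigr)^{\lambda}\ge2+\frac1\eta,$$
where the last step is Bernoulli's inequality.

(2) By (1), $\Psi$ is increasing and bounded by the identity. It is positive away from $0$, and $\Psi(C(\eta+\eta'))\le4C^2(\Psi(\eta)+\Psi(\eta'))$ for $C\ge1$. The three assertions follow.

(3) The weights $w_i:=(1-2^{-s})2^{-is}$, $i\ge0$, have sum $1$. Hence the numbers $q_n:=\sum_{j\le n}w_{n-j}p_j$ lie in $[0,1]$ and are summable. As $\psi$ is concave and $\psi(0)=0$, Jensen's inequality gives
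$$\sum_{j\le n}w_{n-j}\psi(p_j)\le\psi(q_n).$$
The quotient
$$\frac{\Psi(\psi(q))}{q}=\frac{\log(e/q)}{\log(2+1/\psi(q))}$$
is continuous on $(0,1]$ and tends to $1$ as $q\to0$, so it is bounded. Thus $(\psi(q_n))$ is light, and (2) applies. ∎

## 3 Building compact sets from chains

The subsets of one chain record information at one scale. If a point of the chain is left out, its absence must remain visible, so a ball around it is lost to all finer scales. A point that is kept costs much less. We therefore divide each chain into large groups and erase only one point per group. The information lies in which point was erased.

We first do this for finitely many scales.

**Lemma 3.1.** *Let $g$ be a gauge, $U\subseteq X$ and $\delta_a\ge\dots\ge\delta_b>0$. Let $k_n\ge1$ and $M_n\ge2$ be integers such that, for $a\le n\le b$,*
$$\sum_{m=a}^{b}k_m\,g(2\delta_m)+g(2\delta_n)\sum_{m=a}^{n}k_mM_m<\mathcal H^g_\infty(U).\tag{1}$$
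*Put $D_n:=\{1,\dots,M_n\}^{k_n}$. Then there are finite sets $F_\omega\subseteq U$, for $\omega\in D_a\times\dots\times D_b$, with the following property. If $\omega$ and $\omega'$ first differ at position $n$, then some point of $F_\omega$ has distance at least $\delta_n$ from $F_{\omega'}$.*

*Proof.* We proceed in stages $n=a,\dots,b$, by recursion on the prefixes of $\omega$. At stage $n$ we choose points
$$x_{n,i,j}\in U\qquad(1\le i\le k_n,\ 1\le j\le M_n)$$
that depend only on $\omega_a,\dots,\omega_{n-1}$. Afterwards we declare the $k_n$ points $x_{n,i,\omega_n(i)}$ *erased*.

The points of stage $n$ are chosen one after another. Each is required to have

- distance at least $\delta_n$ from every point chosen before it, at this or an earlier stage;
- distance at least $\delta_m$ from every point erased at stage $m$, for all $m<n$.

These rules exclude at most $\sum_{m=a}^nk_mM_m$ balls of radius $\delta_n$, and $k_m$ balls of radius $\delta_m$ for each $m<n$. By (1), these balls do not cover $U$. So the choice is always possible.

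Let $F_\omega$ consist of the chosen points that are not erased. A point erased at stage $n$ has distance at least $\delta_n$ from every other chosen point. For points of stage at most $n$ this is the first rule, and for later points it is the second.

Now let $\omega$ and $\omega'$ first differ at position $n$, say $\omega_n(i)\ne\omega'_n(i)$. The points of stage $n$ are the same for both sequences. The point $x_{n,i,\omega'_n(i)}$ belongs to $F_\omega$ and is erased for $\omega'$. Hence it has distance at least $\delta_n$ from $F_{\omega'}$. ∎

If the construction were continued through all scales inside $U$, the resulting set might not have compact closure in $X$. We avoid this by moving successive blocks of scales towards one point.

**Lemma 3.2.** *Let $X$ be separable and $\mathcal H^g(X)>0$. Then there are $z\in X$, sets $U_1,U_2,\ldots\subseteq X$ and numbers $\varepsilon_i>0$ such that*

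1. *$\mathcal H^g_\infty(U_i)>0$ for all $i$;*
2. *$\sup_{x\in U_i}\rho(x,z)\to0$ as $i\to\infty$;*
3. *every point of $U_i$ has distance at least $\varepsilon_i$ from $\{z\}\cup\bigcup_{j\ne i}U_j$.*

*Proof.* Some point $z$ has no null neighbourhood, since otherwise countably many null open sets would cover $X$. As $\{z\}$ is null, infinitely many of the shells
$$R_m:=\{\,x\mid 2^{-m-1}\le\rho(x,z)<2^{-m}\,\}$$
have positive measure. Choose such shells $U_i:=R_{m_i}$ with $m_{i+1}\ge m_i+2$, and put $\varepsilon_i:=2^{-m_i-2}$. The triangle inequality gives (3). ∎

**Theorem 3.3.** *Let $X$ be separable, and let $g,h$ be gauges with $\mathcal H^g(X)>0$. Suppose that for some scale $(r_j)_{j\ge0}$ the sequence*
$$\bigl(g(2r_j)\,L_h(r_{j+1})\bigr)_{j\ge0}$$
*is light. Then $\mathrm K(X)$ is not $\sigma$-finite for $h$.*

*Proof.* We begin by passing to a scale adapted to $h$. The numbers $L_h(r_j)$ are nondecreasing and unbounded. Fix $n_0$ with $2^{n_0}\ge L_h(r_0)$. For $n\ge n_0$ let $j(n)$ be the largest $j$ with $L_h(r_j)\le2^n$, and put
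$$\delta_n:=r_{j(n)},\qquad\eta_n:=2^ng(2\delta_n).$$
Then $(\delta_n)$ is a scale and $h(\delta_n)\ge2^{-2^n}$.

*Claim 1. The sequence $(\eta_n)$ is light.*

If $j(n)=j$, then $2^n<L_h(r_{j+1})$. So Lemma 2.4(1) gives
$$\Psi(\eta_n)\le\frac{2^n}{L_h(r_{j+1})}\,\Psi\bigl(g(2r_j)L_h(r_{j+1})\bigr).$$
For fixed $j$, the fractions that occur here have sum at most $2$. Summing over $j$ proves the claim.

Next define
$$M_n:=\Bigl\lceil\sqrt{2+1/\eta_n}\,\Bigr\rceil,\qquad k_n:=\Bigl\lceil\frac{2^{n+2}}{\log M_n}\Bigr\rceil,\qquad D_n:=\{1,\dots,M_n\}^{k_n}.$$
Then $M_n\ge2$ and
$$|D_n|\ge2^{2^{n+2}}\ge h(\delta_{n+1})^{-2}.\tag{2}$$

*Claim 2. We have $\sum_nk_ng(2\delta_n)<\infty$ and $g(2\delta_n)\sum_{m=n_0}^nk_mM_m\to0$.*

Since $\log M_n\ge\frac12\log(2+1/\eta_n)$,
$$k_ng(2\delta_n)\le2^{-n}\eta_n+8\Psi(\eta_n).$$
This is summable by Claim 1. For $n_0\le m\le n$ we have
$$k_m\le2^{m+2},\qquad M_m\le3+\eta_m^{-1/2},\qquad\eta_m\ge2^{m-n}\eta_n.$$
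Therefore
$$g(2\delta_n)\sum_{m=n_0}^nk_mM_m\le4\eta_n\sum_{m=n_0}^n2^{m-n}\bigl(3+2^{(n-m)/2}\eta_n^{-1/2}\bigr)\le24\eta_n+14\sqrt{\eta_n}.$$
As $\eta_n\to0$, Claim 2 follows.

Take $z$, $U_i$ and $\varepsilon_i$ from Lemma 3.2. By Claim 2 there are $n_0\le a_1<a_2<\cdots$ with $\delta_{a_i}\le\varepsilon_i$ and
$$\sum_{m\ge a_i}k_mg(2\delta_m)+\sup_{n\ge a_i}\ g(2\delta_n)\sum_{m=n_0}^nk_mM_m<\mathcal H^g_\infty(U_i).$$
So Lemma 3.1 applies to $U_i$ and the block of positions $a_i\le n<a_{i+1}$. For $\omega\in\prod_{n\ge a_1}D_n$, let $F^i_\omega\subseteq U_i$ be the finite set belonging to the $i$th block of $\omega$, and put
$$A_\omega:=\{z\}\cup\bigcup_{i\ge1}F^i_\omega.$$
Every neighbourhood of $z$ contains all but finitely many points of $A_\omega$. Hence $A_\omega\in\mathrm K(X)$.

Suppose that $\omega$ and $\omega'$ first differ at a position $n$ in the $i$th block. Some point of $F^i_\omega$ has distance at least $\delta_n$ from $F^i_{\omega'}$. Its distance from the rest of $A_{\omega'}$ is at least $\varepsilon_i\ge\delta_n$. Thus $\rho_{\mathrm H}(A_\omega,A_{\omega'})\ge\delta_n$.

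By (2), Lemma 2.2 applies to the gauge $h^2$ and gives $\mathcal H^{h^2}(\mathrm K(X))\ge1$. Consequently $\mathrm K(X)$ is not $\sigma$-finite for $h$. ∎

## 4 The hyperspace theorem for Hausdorff dimension

We now turn to the question of Lutz, Lutz and Mayordomo.

**Definition 4.1** (Lutz, Lutz and Mayordomo [9]). A *gauge family* is a family $\varphi=(\varphi_s)_{s>0}$ of continuous gauges with $\varphi_t(r)=o(\varphi_s(r))$ as $r\to0$ whenever $s<t$. Its *jump* is the gauge family $\widetilde\varphi$ given by $\widetilde\varphi_s(r):=2^{-1/\varphi_s(r)}$ for $r>0$. The *$\varphi$-gauged Hausdorff dimension* of $Y$ is
$$\dim^\varphi_{\mathrm H}Y:=\inf\{\,s>0\mid\mathcal H^{\varphi_s}(Y)=0\,\},$$
where $\inf\emptyset=\infty$.

**Definition 4.2.** A gauge family $\varphi$ is *admissible* if

- (A1) $\varphi_t(2r)=O(\varphi_s(r))$ as $r\to0$, whenever $s<t$;
- (A2) for every $s$ there is a scale $(r_j)$ such that $\varphi_s(r_j)=O(\varphi_s(r_{j+1}))$ and $\sum_j\varphi_t(r_j)/\varphi_s(r_j)<\infty$ for all $t>s$.

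Both conditions follow from the assumptions made in [9] for the packing theorem. The scales in (A2) form what is there called a precision family. The canonical family $\theta_s(r):=r^s$ is admissible, with $r_j=2^{-j}$, and it gives the ordinary Hausdorff dimension $\dim_{\mathrm H}$.

**Theorem 4.3.** *For every separable metric space $X$ and every admissible gauge family $\varphi$,*
$$\dim^{\widetilde\varphi}_{\mathrm H}\mathrm K(X)\ge\dim^\varphi_{\mathrm H}X.$$

*Proof.* Let $0<s<\dim^\varphi_{\mathrm H}X$, and choose $t,u$ with $s<t<u<\dim^\varphi_{\mathrm H}X$. Put $g:=\varphi_u$ and $h:=\widetilde\varphi_s$. Then $\mathcal H^g(X)>0$. Let $(r_j)$ be the scale given for $s$ by (A2). For large $j$,
$$g(2r_j)L_h(r_{j+1})=\frac{\varphi_u(2r_j)}{\varphi_s(r_{j+1})}=O\Bigl(\frac{\varphi_t(r_j)}{\varphi_s(r_j)}\Bigr).$$
This sequence is summable, hence light. By Theorem 3.3, $\mathcal H^{\widetilde\varphi_s}(\mathrm K(X))=\infty$. As $s$ was arbitrary, the inequality follows. ∎

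Every subset of a separable metric space is separable, so the theorem applies to all such subsets. Proposition 6.4 will show that (A2) cannot be omitted.

## 5 Trees and their gaps

For upper bounds we need short descriptions of compact sets. We adapt the digital trees of Berger and Spreen [2, Section 4] to spaces without digits, replacing the words of length $n$ by a maximal $2^{-n}$-chain.

In this section $X$ is totally bounded. For $n\ge0$ fix a maximal $2^{-n}$-chain $S_n$, and let $N_n:=|S_n|<\infty$. Every point of $X$ has distance less than $2^{-n}$ from $S_n$. So for $n\ge1$ we can fix a *parent map* $\pi_n\colon S_n\to S_{n-1}$ with $\rho(x,\pi_n(x))<2^{1-n}$.

**Definition 5.1.** The *tree* of $A\in\mathrm K(X)$ has the levels
$$T_n(A):=\{\,x\in S_n\mid\rho(x,A)<2^{1-n}\,\}.$$
Its *gaps* are the elements of
$$G_0(A):=S_0\setminus T_0(A),\qquad G_n(A):=\pi_n^{-1}[T_{n-1}(A)]\setminus T_n(A)\quad(n\ge1).$$
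We write $k_n(A):=|G_n(A)|$.

Gaps play the part that complementary intervals play on the line in Besicovitch and Taylor [3].

**Lemma 5.2.** *Let $A,B\in\mathrm K(X)$.*

1. *If $G_j(A)=G_j(B)$ for all $j\le n$, then $\rho_{\mathrm H}(A,B)\le3\cdot2^{-n}$.*
2. *If $n\ge1$ and $x\in G_n(A)$, then $2\cdot2^{-n}\le\rho(x,A)<6\cdot2^{-n}$.*
3. *Let $n\ge1$, $x\in G_n(A)$ and $y\in G_m(A)$. If $m\ge n+3$, or if $m=n$ and $x\ne y$, then $\rho(x,y)\ge2^{-n}$.*

*Proof.* (1) If $j\ge1$ and $x\in T_j(A)$, then $\rho(\pi_j(x),A)<2^{2-j}$, so $\pi_j(x)\in T_{j-1}(A)$. Hence
$$T_j(A)=\pi_j^{-1}[T_{j-1}(A)]\setminus G_j(A),$$
and induction gives $T_n(A)=T_n(B)$. Given $a\in A$, choose $x\in S_n$ with $\rho(a,x)<2^{-n}$. Then $x\in T_n(A)=T_n(B)$, so $\rho(a,B)<3\cdot2^{-n}$. The same holds with $A$ and $B$ exchanged.

(2) The lower bound says that $x\notin T_n(A)$. For the upper bound,
$$\rho(x,A)\le\rho(x,\pi_n(x))+\rho(\pi_n(x),A)<2^{1-n}+2^{2-n}.$$

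(3) If $m=n$, use that $S_n$ is a $2^{-n}$-chain. If $m\ge n+3$, then (2) gives
$$\rho(x,y)\ge\rho(x,A)-\rho(y,A)\ge(2-6/8)\,2^{-n}.\qquad∎$$

To specify the gaps at one level it suffices to give their number and then their positions. Accordingly, put
$$\ell_n(A):=\sum_{j=0}^n\log\left((N_j+1)\binom{N_j}{k_j(A)}\right).$$
The next argument is the usual passage from short descriptions to small covers, which also underlies the point-to-set principle in [9].

**Proposition 5.3.** *If $\mathcal H^h(\mathrm K(X))>0$, then there is $A\in\mathrm K(X)$ such that*
$$L_h(2^{2-n})\le\ell_n(A)+n\qquad\text{for all large }n.$$

*Proof.* An *$n$-class* is a nonempty set consisting of all $A$ with prescribed $G_0(A),\dots,G_n(A)$. By Lemma 5.2(1), its diameter is less than $2^{2-n}$. The function $\ell_n$ is constant on it. For each $j$,
$$\sum_{G\subseteq S_j}\left((N_j+1)\binom{N_j}{|G|}\right)^{-1}=1.$$
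Hence the sum of $2^{-\ell_n}$ over all $n$-classes is at most $1$.

Suppose that the conclusion fails. Then every $A$ satisfies $h(2^{2-n})<2^{-\ell_n(A)-n}$ for infinitely many $n$. For any $m$, the $n$-classes with $n\ge m$ that satisfy this inequality therefore cover $\mathrm K(X)$. The sum of $h(\operatorname{diam}V)$ over these classes $V$ is at most $\sum_{n\ge m}2^{-n}$. Letting $m\to\infty$ gives $\mathcal H^h(\mathrm K(X))=0$, a contradiction. ∎

## 6 Classifying the null gauges

For spaces that are evenly filled by a measure, the bounds of Sections 3 and 5 meet.

**Definition 6.1.** Let $s>0$. A compact metric space $X$ is *Ahlfors $s$-regular* if there are a finite Borel measure $\nu$ on $X$ and a constant $c\ge1$ such that
$$r^s/c\le\nu(\mathrm B(x,r))\le c\,r^s\qquad(x\in X,\ 0<r\le1).$$

Examples are cubes, compact Riemannian manifolds, and self-similar sets with the open set condition (see Hutchinson [6]). We write $\mathcal H^s$ for $\mathcal H^{\theta_s}$. The upper bound on $\nu$ implies $\mathcal H^s(X)>0$, so one may take $Y=X$ in the following theorem.

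**Theorem 6.2.** *Let $X$ be Ahlfors $s$-regular, and let $Y\subseteq X$ be any set with $\mathcal H^s(Y)>0$. For a gauge $h$ put $\eta_n:=2^{-ns}L_h(2^{-n})$. If the series*
$$\sum_n\frac{\eta_n}{\log(2+1/\eta_n)}$$
*diverges, then $\mathcal H^h(\mathrm K(Y))=0$. If it converges, then $\mathrm K(Y)$ is not $\sigma$-finite for $h$.*

*Proof.* Suppose that the series converges, that is, $(\eta_n)$ is light. With $g(r):=r^s$ and $r_j:=2^{-j}$ we have $g(2r_j)L_h(r_{j+1})=4^s\eta_{j+1}$. So Theorem 3.3 applies to $Y$.

For the other assertion, suppose that $\mathcal H^h(\mathrm K(Y))>0$. We must show that $(\eta_n)$ is light. Since $\mathrm K(Y)\subseteq\mathrm K(X)$, Proposition 5.3 applies to $X$. Let $A$ be the set it provides.

Put $C:=2^sc\,\nu(X)$. The balls $\mathrm B(x,2^{-j-1})$ with $x\in S_j$ are disjoint, so $N_j\le C2^{js}$. Now let $j\ge1$ range over one residue class modulo $3$, and let $x$ range over $G_j(A)$. By Lemma 5.2(3), all the resulting balls $\mathrm B(x,2^{-j-1})$ are disjoint. Adding their measures for each of the three classes gives
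$$\sum_{j\ge1}k_j(A)\,2^{-js}\le3C.$$
Thus the numbers $p_j:=k_j(A)/(C2^{js})$ lie in $[0,1]$ and are summable.

From $\binom Nk\le(eN/k)^k$ for $1\le k\le N$ we obtain
$$\log\binom{N_j}{k_j(A)}\le C2^{js}\psi(p_j).$$
This also holds if $k_j(A)=0$. Moreover $n+\sum_{j\le n}\log(N_j+1)=O(n^2)$. By the choice of $A$, for large $n$,
$$\eta_{n-2}=4^s2^{-ns}L_h(2^{2-n})\le4^sC\sum_{j\le n}2^{(j-n)s}\psi(p_j)+O(n^22^{-ns}).$$
The first term on the right is light by Lemma 2.4(3), and the second is summable. Hence $(\eta_n)$ is light by Lemma 2.4(2). ∎

The case $d=1$ of the next result is the classification sought by Goodey [5].

**Corollary 6.3.** *For a gauge $h$ and $d\ge1$ the following are equivalent:*

1. *$\mathcal H^h(\mathrm K([0,1]^d))=0$.*
2. *$\mathcal H^h(\mathrm K(\mathbb R^d))=0$.*
3. *The sequence $(2^{-nd}L_h(2^{-n}))_n$ is not light.*

*Proof.* Cubes in $\mathbb R^d$ are Ahlfors $d$-regular, and $\mathrm K(\mathbb R^d)=\bigcup_{m\ge1}\mathrm K([-m,m]^d)$. Apply Theorem 6.2. ∎

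As an illustration, let $a\in\mathbb R$ and let $h$ be a gauge such that, for small $r$,
$$\log\frac1{h(r)}=\frac1{r\,\log(1/r)\,(\log\log\log(1/r))^{a}}.$$
For the interval we get $\eta_n=1/(n(\log\log n)^a)$, and so $\Psi(\eta_n)\sim1/(n\log n\,(\log\log n)^a)$. Hence $\mathrm K([0,1])$ has $h$-measure zero exactly if $a\le1$.

The test also shows that Theorem 4.3 needs a hypothesis beyond (A1).

**Proposition 6.4.** *There is a gauge family $\varphi$ satisfying (A1) such that $\dim_{\mathrm H}^\varphi[0,1]=\infty$ and $\dim_{\mathrm H}^{\widetilde\varphi}\mathrm K([0,1])=0$.*

*Proof.* For $r>0$ put
$$\varphi_s(r):=r\,\bigl(\log(2+1/r)\bigr)^{1/(1+s)}.$$
The inequality in the proof of Lemma 2.4(1) shows that $r\log(2+1/r)$ is nondecreasing. Hence so is $\varphi_s$, and $\varphi$ is a gauge family. It satisfies (A1), since $\varphi_t(2r)\le2\varphi_s(r)$ for $s<t$.

As $\varphi_s(r)\ge r$, the interval has positive $\varphi_s$-measure for every $s$. On the other hand, for $h=\widetilde\varphi_s$ we have $2^{-n}L_h(2^{-n})\sim n^{-1/(1+s)}$. This sequence is not light, so $\mathcal H^h(\mathrm K([0,1]))=0$ by Corollary 6.3. ∎

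## 7 Equality with the chain dimension

For the canonical gauge family we abbreviate
$$\operatorname{Dim}\mathrm K(X):=\dim_{\mathrm H}^{\widetilde\theta}\mathrm K(X).$$
This is the critical exponent for the gauges $2^{-r^{-s}}$. We now express it in terms of $X$, using chains that serve all scales at once.

**Definition 7.1.** Let $s>0$. An *$s$-graded chain* in $X$ is a sequence $(x_i)_{i\ge1}$ that lies in a compact subset of $X$ and satisfies, for some $c>0$,
$$\rho(x_i,x_j)\ge c\,i^{-1/s}\qquad\text{whenever }i<j.$$
The *chain dimension* $\Delta(X)$ is the supremum of all $s$ for which such a sequence exists, with $\sup\emptyset=0$.

Let $N(Y,\varepsilon)$ be the supremum of the sizes of $\varepsilon$-chains in $Y$. Recall that the lower and upper box dimensions, $\underline{\dim}_{\mathrm B}Y$ and $\overline{\dim}_{\mathrm B}Y$, are the lower and upper limits of $\log N(Y,\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$. The first $\lfloor(c/\varepsilon)^s\rfloor$ terms of an $s$-graded chain form an $\varepsilon$-chain. So its set of terms has lower box dimension at least $s$, even after finitely many terms are removed.

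**Theorem 7.2.** *Suppose that every bounded subset of $X$ has finite upper box dimension, as is the case for every $X\subseteq\mathbb R^d$. Then*
$$\operatorname{Dim}\mathrm K(X)=\Delta(X).$$

Two lemmas prepare the proof. The first holds in any metric space. Its use of disjoint pieces of polynomially decreasing size parallels Kloeckner's embeddings of Hilbert cubes in Wasserstein spaces [7].

**Lemma 7.3.** $\operatorname{Dim}\mathrm K(X)\ge\Delta(X)$.

*Proof.* Let $(x_i)$ be an $s$-graded chain with constant $c$. For a binary stream $\omega=(\omega_n)_{n\ge1}$, let $A_\omega$ be the closure of $\{x_1\}\cup\{\,x_{n+1}\mid\omega_n=1\,\}$. This set is compact.

The point $x_{n+1}$ has distance at least $\delta_n:=c(n+1)^{-1/s}$ from all other terms. Hence $\omega_n\ne\omega'_n$ implies $\rho_{\mathrm H}(A_\omega,A_{\omega'})\ge\delta_n$. For $0<t<s$ we have $\delta_{n+1}^{-t}\le n$ for large $n$. So Lemma 2.2 gives $\mathcal H^{\widetilde\theta_t}(\mathrm K(X))\ge1$. ∎

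For the converse we collect the gaps of a suitable tree. Since gaps at neighbouring levels may be close to each other, the levels have to be thinned out.

**Lemma 7.4.** *Every set $R$ of positive integers has a subset $J$ whose distinct elements differ by at least $3$, and which meets $[r,r+5]$ for every $r\in R$.*

*Proof.* From each block $\{4i,\dots,4i+3\}$ that meets $R$, select the largest element of $R$. Discard a selected number $j$ if the next selected number $j'$ satisfies $j'\le j+2$. In that case $j'$ is one of the first two numbers of its block, so $j'$ is not discarded.

Let $J$ consist of the remaining selected numbers. They differ by at least $3$. For $r\in R$ there is a selected $j\in[r,r+3]$. Either $j\in J$, or the next selected number lies in $J$ and is at most $r+5$. ∎

*Proof of Theorem 7.2.* Let $0<s<t<\operatorname{Dim}\mathrm K(X)$. By Lemma 7.3, it suffices to find an $s$-graded chain.

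Put $h:=\widetilde\theta_t$. The space $\mathrm K(X)$ is a countable union of spaces $\mathrm K(B)$ with $B$ a ball in $X$. One of these has positive $h$-measure, and we replace $X$ by that ball. Then $X$ is totally bounded, and in the notation of Section 5 we have $\log(N_j+1)=O(j+1)$.

Take $A$ from Proposition 5.3. Write $k_j:=k_j(A)$ and $k_n^*:=\max_{1\le j\le n}k_j$. Since $\binom Nk\le(N+1)^k$, for large $n$ we have
$$2^{(n-2)t}\le\ell_n(A)+n=O\bigl(n^2(1+k_n^*)\bigr).$$
Hence $k_n^*\ge2^{ns}$ for all large $n$.

Let $R$ be the set of all $j\ge1$ such that $k_j>k_i$ whenever $1\le i<j$, and take $J\subseteq R$ from Lemma 7.4. The maximum $k_n^*$ is attained at some $r\in R$ with $r\le n$. There is $j\in J\cap[r,r+5]$, and $k_j\ge k_r$ because $j\in R$. Therefore
$$\sum_{j\in J,\ j\le n+5}k_j\ \ge\ 2^{ns}\qquad\text{for all large }n.\tag{3}$$

List the gaps of $A$ at the levels in $J$ as $x_1,x_2,\dots$, in order of nondecreasing level. Let $n(i)$ be the level of $x_i$. The list is infinite by (3), and $n(i)\to\infty$ because each level is finite. By Lemma 5.2(2), $\rho(x_i,A)\to0$. So $A\cup\{x_1,x_2,\dots\}$ is a compact subset of $X$.

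By Lemma 5.2(3), $\rho(x_i,x_{i'})\ge2^{-n(i)}$ whenever $i<i'$. All listed gaps of level less than $n(i)$ precede $x_i$. So (3) gives $i>2^{(n(i)-6)s}$ for large $i$, that is,
$$2^{-n(i)}\ge2^{-6}\,i^{-1/s}.$$
After decreasing the constant $2^{-6}$ to allow for the finitely many remaining $i$, we see that $(x_i)$ is an $s$-graded chain. ∎

**Corollary 7.5.** *For every nonempty bounded set $X\subseteq\mathbb R^d$,*
$$\dim_{\mathrm H}X\ \le\ \operatorname{Dim}\mathrm K(X)=\Delta(X)\ \le\ \underline{\dim}_{\mathrm B}X.$$

*Proof.* Combine Theorems 4.3 and 7.2 with the observation preceding Theorem 7.2. ∎

The first inequality can be strict for compact sets. The set $\{0\}\cup\{\,1/i\mid i\ge1\,\}$ has Hausdorff dimension $0$, while $(1/i)_{i\ge1}$ is a $\frac12$-graded chain.

The second inequality can be strict as well. Thus long chains at each separate scale, which determine the Minkowski dimensions of the hyperspace, do not determine its Hausdorff dimension.

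**Proposition 7.6.** *The middle-thirds Cantor set has a compact subset $X$ with*
$$\underline{\dim}_{\mathrm B}X\ge\frac1{2\log3}\qquad\text{and}\qquad\operatorname{Dim}\mathrm K(X)=0.$$

*Proof.* A binary word $w$ of length $n$ names an interval $I_w$ of length $3^{-n}$ in the construction of the Cantor set. Different words of length $n$ name intervals at distance at least $3^{-n}$.

Put $n_k:=k!$. Let $w_1,w_2,\dots$ be a list in which every binary word occurs infinitely often and $w_k$ has length at most $k$. We define a tree $T$ of binary words, beginning with all words of length at most $n_1=1$.

Suppose that $T$ is defined up to length $n_k$. Choose $u_k\in T$ of length $n_k$, taking it to extend $w_k$ if $w_k\in T$. Up to length $n_{k+1}$, put all extensions of $u_k$ into $T$, and extend the other words of $T$ of length $n_k$ by zeros only. Let $X$ be the compact set of points named by the infinite paths of $T$. Every word of $T$ lies on such a path.

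For $k\ge2$ and $n_k\le n\le n_{k+1}$, the number of words of length $n$ in $T$ is at least
$$\max\{2^{n_k-n_{k-1}},\,2^{n-n_k}\}\ge2^{(n-n_{k-1})/2}\ge2^{(1-1/k)n/2}.$$
This is a lower bound for $N(X,3^{-n})$, and the first assertion follows.

Suppose that $(x_i)$ is an $s$-graded chain in $X$ for some $s>0$. The point $x_1$ has positive distance from the set of other terms. So there is $w\in T$ such that $I_w$ contains $x_1$ and no other term.

For each of the infinitely many $k$ with $w_k=w$, all branching between lengths $n_k$ and $n_{k+1}$ occurs among extensions of $w$. For these $k$, the set $X\setminus I_w$ is covered by at most $2^{n_k}$ intervals of length $3^{-n_{k+1}}$. As $n_k/n_{k+1}\to0$, it has lower box dimension $0$. But it contains $\{x_2,x_3,\dots\}$, whose lower box dimension is at least $s$. This contradiction shows that $\Delta(X)=0$, and Theorem 7.2 gives the second assertion. ∎
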